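# Non-free stably free modules over polynomial rings over one-dimensional local domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yengui conjectured that, for every commutative ring $R$ of Krull dimension at most $d$, stably free $R[T_1,\dots,T_m]$-modules of rank greater than $d$ are free. This is known when $R$ is Noetherian, when $d=0$, and when $m=1$. We disprove it for every $d\ge1$. For each prime $p$ and each $n\ge p$, we construct a one-dimensional normal local domain of characteristic $p$ whose polynomial ring in $n+1$ variables has a non-free stably free module of rank $n$. We also show that Suslin's transitivity theorem and the Bhatwadekar–Roy splitting theorem fail over one-dimensional local domains.

## 1. Introduction

Rings are commutative and projective modules are finitely generated. We write $\dim$ for Krull dimension and $\dim_v$ for valuative dimension. A unimodular row is *completable* if it is the first row of an invertible matrix. This holds exactly when its kernel, a stably free module, is free.

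### Previous results

Let $R$ be Noetherian of dimension $d$, and let $B=R[T_1,\dots,T_m]$. Suslin [Su1] proved that the elementary group $E_r(B)$ acts transitively on unimodular rows of length $r\ge\max(3,d+2)$. Hence stably free $B$-modules of rank $>d$ are free. Bhatwadekar and Roy [BR] proved that every projective $B$-module of rank $>d$ has a unimodular element, that is, a free summand of rank one.

Without the Noetherian hypothesis, the following is known.

* For $m=0$, the freeness and splitting statements hold (Heitmann [He]).
* For $d=0$, all projective $B$-modules are extended from $R$ (Brewer–Costa [BC]).
* For $m=1$, transitivity and freeness hold (Yengui [Ye]). Abedelfatah [Ab] proved the same for $R[T,T^{-1}]$. Gupta [Gu] proved cancellation and splitting results in one variable, and raised the question of extending the Noetherian theory in several variables.

**Conjecture** (Yengui [Ye, Conjecture 8]). *If $\dim R\le d$, then for every $m$ all stably free $R[T_1,\dots,T_m]$-modules of rank $>d$ are free.*

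Abedelfatah [Ab] stated a stronger conjecture that also allows Laurent variables.

Two related counterexamples are known. Schäppi [Sc] disproved the Hermite ring conjecture by finding a stably free $R[T]$-module that is not extended from $R$. By Yengui's theorem, such a module has rank at most $\dim R$. Kelly [Ke] recently constructed one-dimensional rings with $K_{-n}\neq0$. That result concerns nonzero classes in $K_0$ of Laurent polynomial rings, whereas stably free modules have trivial reduced class.

### New results

**Theorem A.** *Let $k$ be an algebraically closed field of characteristic $p\ge0$, and let $n\ge2$. There are a local domain $R\supset k$, with $\dim R=1$ and $\dim_vR=n$, and a unimodular row $\rho$ of length $n+1$ over $R[T_0,\dots,T_n]$, with the following properties.*

1. *The row $\rho$ is not the first row of a matrix in $E_{n+1}(R[T_0,\dots,T_n])$.*
2. *If $0<p\le n$, then $\rho$ is not completable. Its kernel is a non-free stably free module of rank $n$.*
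3. *If $0<p\le n$, this kernel remains non-free over $R'[T_0,\dots,T_n]$ for some one-dimensional normal local domain $R'\supset R$.*

Taking $p=2$ and $n=d+1$ disproves the conjectures of Yengui and Abedelfatah for every $d\ge1$. For $d=1$, three variables suffice.

**Theorem B.** *If $p=0$, then for the same ring $R$ there is a projective $R[Y_1,\dots,Y_n]$-module of rank $n$ with no unimodular element.*

Both ranks are optimal, in the following sense. Stably free modules of rank $>\dim_vR$ over polynomial rings over $R$ are free (Proposition 9). Over a polynomial ring in $n$ variables over a one-dimensional local domain, projective modules of rank $>n$ have unimodular elements (§6).

We do not decide Yengui's conjecture for exactly two variables, or its freeness statement for $\mathbb Q$-algebras.

### Method

Our ring illustrates the comparison of dimensions by Lombardi, Neuwirth and Yengui [LNY], which builds on work of Lombardi, Coquand, and Kemper–Yengui [KY]. Krull dimension is certified by algebraic relations with trailing coefficient $1$ in the *lexicographic* order. Valuative dimension requires a *graded* order. It is the latter dimension that is seen by the space of valuations and by polynomial rings in many variables.

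In our ring, any two nonzero non-units $a,b$ satisfy a lexicographic relation $a^N-cb=0$, which forces dimension one. The exponents $N$ are allowed to be so large that a class in $H^n(X,\mathcal O_X)$ survives on all projective models $X$ of the ring. Polynomial variables then turn this class into an invariant of projective modules.

The invariant is modelled on Mumford's use of differential forms to detect zero-cycles [Mu]. It is built from Atiyah classes (see [BF]). The use of flattening to control K-theory classes follows Kerz and Strunk [KS]. The final obstruction is divisibility by $n!$, as suggested by Suslin's factorial theorem [Su2].

## 2. The ring and the row

Fix $k,p,n$ as in Theorem A, and an integer $e\ge n+2$ that is nonzero in $k$. Varieties are integral and quasi-projective over $k$. Put
$$K=k(y_1,\dots,y_n),\qquad h(y)=y_1^e+\dots+y_n^e,\qquad w=1/h(y),\qquad \omega=dy_1\wedge\dots\wedge dy_n .$$

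A *divisorial valuation* $v$ is the order of vanishing along a prime divisor of a normal variety with function field $K$. The variety is smooth at the generic point of the divisor, so the order $v(\eta)$ of a rational $n$-form $\eta$ is defined. It depends only on $v$. Let
$$\Sigma=\{v\text{ divisorial}: v(\omega)<0\},\qquad \mu(v)=-\min_i v(y_i).$$
The hyperplane at infinity of $\mathbb P^n$ shows that $\Sigma\ne\emptyset$. The following is an Izumi-type estimate.

**Lemma 1.** *For $v\in\Sigma$ we have $\mu(v)>0$ and $v(h(y))\le-2\mu(v)$. For each $f\in K^\times$ there is a constant $C_f$ such that $|v(f)|\le C_f\,\mu(v)$ for all $v\in\Sigma$.*

*Proof.* If all $v(y_i)\ge0$, then $\omega$ is regular at $v$. So $\mu=\mu(v)>0$.

A wedge product of $n$ forms $d\log f_j$ has order at least $-1$. To see this, write each $f_j$ as a unit times a power of a uniformizer. Now
$$\frac{\partial f}{\partial y_i}\,\omega=\pm f\prod_{j\ne i}y_j\cdot d\log f\wedge\bigwedge_{j\ne i}d\log y_j .$$
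Since $v(\omega)\le-1$, we obtain
$$v(f)\le v(\partial f/\partial y_i)+(n-1)\mu. \tag{1}$$
Take $f=h(y)$ and choose $i$ with $v(y_i)=-\mu$. This gives $v(h(y))\le-(e-n)\mu\le-2\mu$.

For a nonzero polynomial $f$ we claim that
$$-\mu\deg f\le v(f)\le(n-1)\mu\deg f.$$
The lower bound is clear. We prove the upper bound by induction on the degree, constants being trivial. If some partial derivative of $f$ is nonzero, apply (1). Otherwise a nonconstant $f$ is the $p$-th power of a polynomial of smaller degree, and the bound follows again. The last assertion follows by writing a rational function as a quotient of polynomials. ∎

Define
$$\mathfrak m=\{f\in K:\ \text{there is }\epsilon>0\text{ with }v(f)\ge\epsilon\,\mu(v)\text{ for all }v\in\Sigma\},\qquad R=k+\mathfrak m .$$
By Lemma 1, the elements $w,wy_1,\dots,wy_n$ lie in $\mathfrak m$.

**Lemma 2.** *The ring $R$ is a local domain with maximal ideal $\mathfrak m$, and $R[1/a]=K$ for every nonzero $a\in\mathfrak m$. Moreover $\dim R=1$ and $\dim_vR=n$.*

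*Proof.* The set $\mathfrak m$ is a $k$-subspace, is closed under products, and meets $k$ in $0$. If $f\in\mathfrak m$, then $v(1+f)=0$ for all $v\in\Sigma$. Hence $(1+f)^{-1}=1-f/(1+f)\in R$, and $R$ is local.

For $0\ne a\in\mathfrak m$ and $f\in K$, Lemma 1 gives $a^Nf\in\mathfrak m$ for large $N$. So $R[1/a]=K$, and the only primes are $0$ and $\mathfrak m$.

Valuations of $K/k$ have rank at most $n$. Composing some $v\in\Sigma$ with a rank $n-1$ valuation of its residue field over $k$ gives a rank $n$ valuation ring containing $R$. ∎

Let $\tilde R$ be the integral closure of $R$ in $K$. It has dimension one, and $\tilde R[1/w]=K$.

Let $Y=(Y_1,\dots,Y_n)$ and $s$ be indeterminates. Consider the following row over $R[Y,s]$:
$$r(Y,s)=\bigl(1+w(s-h(Y)),\ w(Y_1-y_1),\ \dots,\ w(Y_n-y_n)\bigr).$$
Its first entry is $1$ modulo $w$. So its zero scheme, over $R$ or over $\tilde R$, lies in the open set $\operatorname{Spec}K[Y,s]$. There its entries generate the ideal
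$$(s,\ Y_1-y_1,\ \dots,\ Y_n-y_n). \tag{2}$$

The row of Theorem A is
$$\rho=r\bigl((T_1,\dots,T_{n-1},T_0T_n),\ T_0\bigr).$$
It is unimodular. Indeed, a prime containing its entries avoids $w$. Its extension to $K[T_0,\dots,T_n]$ would then contain $T_0$ and $T_0T_n-y_n$, hence the unit $y_n$.

For example, with $p=n=2$ and $w=1/(y_1^5+y_2^5)$,
$$\rho=\bigl(1+w(T_0+T_1^5+T_0^5T_2^5),\ \ w(T_1+y_1),\ \ w(T_0T_2+y_2)\bigr).$$

## 3. A trace class

All schemes whose $K_0$ we use have an ample line bundle. Their $K_0$ can therefore be computed with vector bundles or with perfect complexes [TT]. We write $\psi^j$ for the Adams operations.

Let $X$ be a variety, and put $Z=X\times\mathbb A^n$ with $\mathbb A^n=\operatorname{Spec}k[Y]$. Let $E$ be a vector bundle on $Z$, trivialized on an affine open cover $(U_a)$. On $U_a$, let $\nabla_i^a$ be the operator that applies $\partial/\partial Y_i$ to the coordinates of a section.

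The differences $c_i^{ab}=\nabla_i^b-\nabla_i^a$ are $\mathcal O_Z$-linear. They define a class $\kappa_i\in H^1(Z,\mathcal End\,E)$ that is independent of the choices. Put
$$\varphi(E)=\operatorname{tr}(\kappa_1\cdots\kappa_n)\in H^n(Z,\mathcal O_Z)=H^n(X,\mathcal O_X)\otimes_kk[Y].$$

**Lemma 3.** *The map $\varphi$ defines a homomorphism on $K_0(Z)$. It commutes with pullback along morphisms $X'\to X$, and it vanishes on classes pulled back from $X$. Moreover $\varphi\circ\psi^j=j^n\varphi$ for all $j\ge1$.*

*Proof.* For a short exact sequence of bundles, choose local bases adapted to the subbundle. The cocycles $c_i$ are then block triangular, which gives additivity. Compatibility with pullback is clear. For a bundle pulled back from $X$, we may choose transition matrices independent of $Y$, and then $c_i=0$.

Next we show that
$$\kappa_i\kappa_j=-\kappa_j\kappa_i. \tag{3}$$
In the Čech algebra of $k$-linear endomorphisms of $E$, the cocycle $c_i$ is the coboundary of the $0$-cochain $\nabla_i$. Consider the $1$-cochain $u=\nabla_i\cup c_j-c_j\cup\nabla_i$. Its components $\nabla_i^ac_j^{ab}-c_j^{ab}\nabla_i^b$ are $\mathcal O_Z$-linear, by the Leibniz rule. Its coboundary is $c_i\cup c_j+c_j\cup c_i$. This proves (3).

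Since $\psi^{jl}=\psi^j\psi^l$, it suffices to treat $\psi^l$ for $l$ prime.

Suppose $l=p$. By the splitting principle, $\psi^p[E]=[F^*E]$, where $F$ is the absolute Frobenius. The entries of the transition matrices of $F^*E$ are $p$-th powers. Hence $\varphi(F^*E)=0=p^n\varphi(E)$.

Suppose $l\ne p$. Let $\zeta\in k$ be a primitive $l$-th root of unity. Let $\tau$ be the cyclic permutation of $E^{\otimes l}$, and let $E_a$ be its $\zeta^a$-eigenbundle. Atiyah's formula [At] states that
$$[E_1]=\dots=[E_{l-1}],\qquad\psi^l[E]=[E_0]-[E_1].$$
It follows from the splitting principle: among the words of length $l$ in line bundles, the nonconstant ones form free $\tau$-orbits, and these contribute equally to all eigenbundles.

The local operators induced on $E^{\otimes l}$ by the $\nabla_i^a$ commute with $\tau$. Hence
$$\varphi(\psi^l[E])=\sum_{a=0}^{l-1}\zeta^a\varphi(E_a)=\operatorname{tr}\Bigl(\tau\prod_{i=1}^n\bigl(\kappa_i^{(1)}+\dots+\kappa_i^{(l)}\bigr)\Bigr),$$
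where a superscript indicates the tensor factor acted on.

Expand the product into $l^n$ terms, indexed by maps $f:\{1,\dots,n\}\to\{1,\dots,l\}$. For local endomorphisms $b_i$ of $E$,
$$\operatorname{tr}\bigl(\tau\, b_1^{(f(1))}\cdots b_n^{(f(n))}\bigr)=\operatorname{tr}(b_{\pi(1)}\cdots b_{\pi(n)}),$$
where the permutation $\pi$ depends only on $f$. By graded commutativity of the cup product, the term indexed by $f$ is $\operatorname{sgn}(\pi)\operatorname{tr}(\kappa_{\pi(1)}\cdots\kappa_{\pi(n)})$. By (3), this equals $\varphi(E)$. ∎

Put $U=\operatorname{Spec}k[y]$. Suppose $X$ has function field $K$, and let $c\in k^n$ be a point of an open set common to $X$ and $U$. Let $\varepsilon_c\in H^n(X,\mathcal O_X)$ be the image of the local cohomology class
$$\Bigl[\frac1{(y_1-c_1)\cdots(y_n-c_n)}\Bigr]\in H^n_{\{c\}}(X,\mathcal O_X).$$

**Lemma 4.** *Suppose $X$ contains $U$ as an open subset. Let $\Delta\subset U\times\mathbb A^n$ be defined by $Y=y$. Then $\Delta$ is closed in $Z$, the sheaf $\mathcal O_\Delta$ is perfect, and $\varphi([\mathcal O_\Delta])$ takes the value $\pm\varepsilon_c$ at $Y=c$. The sign is independent of $c$.*

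*Proof.* The subscheme $\Delta$ is the graph of a morphism $\mathbb A^n\to X$, so it is closed. On $U\times\mathbb A^n$, its structure sheaf is resolved by the Koszul complex $C$ on the elements $y_i-Y_i$. Thus it is perfect. Represent it by a bounded complex $E^\bullet$ of vector bundles on $Z$.

Choose local operators $\nabla_i$ in each degree. The total differential of the $0$-cochain $\nabla_i$ has two components, $c_i$ and $\pm[d,\nabla_i]$. Both are $\mathcal O_Z$-linear, so they define a class
$$\kappa_i\in\mathbb H^1(Z,\mathcal End^\bullet E^\bullet).$$
It is independent of the choices, since two choices differ by an $\mathcal O_Z$-linear cochain. The supertrace is a chain map $\mathcal End^\bullet E^\bullet\to\mathcal O_Z$ that kills endomorphisms of nonzero degree. Therefore
$$\operatorname{str}(\kappa_1\cdots\kappa_n)=\sum_j(-1)^j\varphi(E^j)=\varphi([\mathcal O_\Delta]).$$

The complex $\mathcal End^\bullet E^\bullet$ is exact off $\Delta$. Its hypercohomology thus equals its hypercohomology with supports in $\Delta$, and the supertrace lifts canonically to $H^n_\Delta(Z,\mathcal O_Z)$. By excision, this lift can be computed on the affine scheme $U\times\mathbb A^n$.

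The lift is additive in direct sums and vanishes for contractible complexes. On $U\times\mathbb A^n$, the complexes $E^\bullet$ and $C$ are homotopy equivalent. They therefore become isomorphic after adding contractible complexes. So we may compute with $C$.

The differential of $C$ is $d=\sum_i(y_i-Y_i)\iota_i$, where the $\iota_i$ are the contractions. In the standard basis, $[d,\nabla_i]=\iota_i$. Hence $\kappa_1\cdots\kappa_n$ is represented by $\pm\iota_1\cdots\iota_n:C^{-n}\to C^0$. Up to sign, this is the top generator of the subcomplex $C^\vee=\mathcal Hom(C,C^0)$ of $\mathcal End^\bullet C$.

On $C^\vee$, the supertrace is the projection $C^\vee\to\mathcal O$ onto degree zero. This projection induces the standard map from Koszul cohomology to local cohomology. The lift is therefore $\pm[1/\prod_i(y_i-Y_i)]$. Now restrict to $Y=c$. ∎

## 4. An invariant on $K_0(\tilde R[Y])$

Put $A_0=k[w,wy_1,\dots,wy_n]$. Call $W=\operatorname{Spec}A$ *admissible* if $A$ is a finitely generated $k$-algebra with $A_0\subset A\subset\tilde R$. A *compactification* of $W$ is a projective variety containing $W$ as an open subset. Morphisms between compactifications are required to induce the identity on $K$.

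We use Grothendieck duality in the following form [Li]. Let $N$ be a normal projective variety of dimension $n$, and let $\omega_N$ be the sheaf of rational $n$-forms regular in codimension one. There is a perfect pairing
$$H^0(N,\omega_N)\times H^n(N,\mathcal O_N)\to k .$$
On classes supported at a smooth closed point, it is given by the residue. In particular, if $N$ has function field $K$, then $\langle\eta,\varepsilon_c\rangle=(\eta/\omega)(c)$.

**Lemma 5.** *Each compactification $X$ of an admissible $W$ carries a linear form $\ell_X:H^n(X,\mathcal O_X)\to k$ with $\ell_X(\varepsilon_c)=1$. These forms satisfy $\ell_{X'}\circ\pi^*=\ell_X$ for every morphism $\pi:X'\to X$ between compactifications of admissible varieties.*

*Proof.* Let $\nu:N\to X$ be the normalization. We claim that $\omega\in H^0(N,\omega_N)$.

Otherwise some prime divisor $D\subset N$ defines a valuation $v\in\Sigma$. This valuation is nonnegative on $\tilde R$ and positive on $\mathfrak m$. Its centre in $\tilde R$ lies over $\mathfrak m$, so the quotient by this centre is integral over $k$ and equals $k$. Hence the centre of $v$ on $W$, and so on $X$, is a closed point. But this centre is also the generic point of $\nu(D)$, which has dimension $n-1\ge1$. This proves the claim.

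Set $\ell_X(\alpha)=\langle\omega,\nu^*\alpha\rangle$. Then $\ell_X(\varepsilon_c)=1$.

As $c$ ranges over any sufficiently small dense open set, the classes $\varepsilon_c$ span $H^n(N,\mathcal O_N)$. Indeed, a form orthogonal to all of them vanishes on that set. The morphism of normalizations induced by $\pi$ pulls $\varepsilon_c$ back to $\varepsilon_c$ for general $c$. This gives the compatibility. ∎

**Lemma 6.** *Let $X$ be a compactification of $W$. In each statement below, $\pi:X'\to X$ denotes a suitable blow-up with centre disjoint from $W$.*

1. *Every class in $K_0(W\times\mathbb A^n)$ extends to some $X'\times\mathbb A^n$.*
2. *If $\xi\in K_0(X\times\mathbb A^n)$ restricts to zero on $W\times\mathbb A^n$, then for some $X'$ the class $\pi^*\xi$ is pulled back from $K_0(X')$.*

*Proof.* Let $M$ be $\mathbb A^n$ or $\mathbb P^n$. Let $V\subset X\times M$ be an open set containing $W\times M$, and let $E^\bullet$ be a bounded complex of vector bundles on $V$. We first show that, for some $X'$, the pullback of $E^\bullet$ extends to a perfect complex on $X'\times M$.

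Write $j$ for the inclusion of $V$. Choose coherent subsheaves $F^i\subset j_*E^i$ extending $E^i$. Enlarge them successively so that $dF^i\subset F^{i+1}$.

These sheaves are flat over $W$. By the flattening theorem [RG, I, 5.2.2], there is a blow-up $X'\to X$ with centre disjoint from $W$ such that their strict transforms are flat over $X'$. Strict transform is a functor, so these transforms form a complex. Over $V$ this complex agrees with the pullback of $E^\bullet$, because the $E^i$ are flat over $X$.

Finally, a coherent sheaf on $X'\times M$ that is flat over $X'$ is perfect. Indeed, locally its $n$-th syzygy is flat over $X'$ and locally free on the fibres, hence locally free.

For (1), apply this with $M=\mathbb A^n$ and $V=W\times\mathbb A^n$.

For (2), the localization sequence [TT, 7.4] represents $\xi$ by a perfect complex that is exact on $W\times\mathbb A^n$. Extend it by zero to
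$$V=(X\times\mathbb A^n)\cup(W\times\mathbb P^n),$$
and represent the result by a bounded complex of vector bundles. By the first part of the proof, $\pi^*\xi$ extends to $X'\times\mathbb P^n$ for some $X'$. By the projective bundle theorem [TT, 4.1], the powers of $[\mathcal O(-1)]$ generate $K_0(X'\times\mathbb P^n)$ over $K_0(X')$. They restrict to $1$ on $X'\times\mathbb A^n$. ∎

For $S=R$ or $\tilde R$, regard $K$ as an $S[Y]$-module through $Y\mapsto y$.

**Proposition 7.** *The $S[Y]$-module $K$ is perfect. Let $\theta\in K_0(S[Y])$ be its class. There is a homomorphism $\Phi:K_0(S[Y])\to k[Y]$ such that*
$$\Phi(\theta)=1,\qquad\Phi\circ\psi^j=j^n\,\Phi\quad(j\ge1).$$

*Proof.* Let $W$ be admissible and let $\xi\in K_0(W\times\mathbb A^n)$. By Lemma 6(1), $\xi$ extends to a class $\bar\xi$ on $X\times\mathbb A^n$ for some compactification $X$. Put
$$\Phi_W(\xi)=(\ell_X\otimes1)\,\varphi(\bar\xi)\in k[Y].$$

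This is independent of the choices. By Lemmas 3 and 5, the value is unchanged by pullback to another compactification of $W$. Any two compactifications are dominated by a third, the closure of $W$ in their product. On a common compactification, two extensions of $\xi$ differ by a class that vanishes on $W\times\mathbb A^n$. By Lemma 6(2), after a further blow-up $X'$ this difference comes from $K_0(X')$, so $\varphi$ kills it.

Thus $\Phi_W$ is a homomorphism, and $\Phi_W\psi^j=j^n\Phi_W$ by Lemma 3.

Suppose $W'\to W$ comes from an inclusion of admissible algebras. Taking the closure of a graph gives a compactification of $W'$ that maps to a given compactification of $W$. So the maps $\Phi_W$ are compatible. Since $K_0$ commutes with filtered colimits of rings, they define $\Phi$ on $K_0(\tilde R[Y])$. Composition defines $\Phi$ on $K_0(R[Y])$.

Let $X_0\subset\mathbb P^{n+1}$ be the closure of the image of $y\mapsto(1:y_1:\dots:y_n:h(y))$. Its first standard affine chart is $U$, and its last is $\operatorname{Spec}A_0$. They meet in $\operatorname{Spec}A_0[1/w]$.

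Consider the morphism $\operatorname{Spec}S[Y]\to X_0\times\mathbb A^n$. The preimage of $U\times\mathbb A^n$ is $\operatorname{Spec}K[Y]$, and the morphism is flat there. Hence the derived pullback of $\mathcal O_\Delta$ is the module $K$, which is therefore perfect. Lemmas 4 and 5 give $\Phi(\theta)=\pm1$. Change the sign of $\Phi$ if necessary. ∎

## 5. Proof of Theorem A

Put $B=\tilde R[Y]$. The substitution
$$T_0\mapsto s,\qquad T_i\mapsto Y_i\ \ (0<i<n),\qquad T_n\mapsto Y_n/s$$
sends $\rho$ to the row $r=r(Y,s)$ over $B[s^{\pm1}]$. Parts (1) and (2) therefore follow, over both $R$ and $\tilde R$, from the next proposition.

**Proposition 8.** *If $r$ is the first column of $\sigma\in GL_{n+1}(B[s^{\pm1}])$, then $n!\ne0$ in $k$ and $\sigma\notin E_{n+1}(B[s^{\pm1}])$.*

*Proof.* Use $\sigma$ to glue the trivial bundles on $\operatorname{Spec}B[s]$ and $\operatorname{Spec}B[s^{-1}]$. This gives a bundle $\mathcal E$ of rank $n+1$ on $\mathbb P^1_B$. It has a global section equal to $r$ on the first chart and to the first basis vector on the second.

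We have $K_0(\mathbb P^1_B)=K_0(B)[z]/(z^2)$, where $z=1-[\mathcal O(-1)]$ is the class of the divisor $s=0$. By (2), our section is regular, and its zero scheme is the copy of $\operatorname{Spec}K$ given by $Y=y$, $s=0$. Its Koszul complex gives
$$\sum_{m=0}^{n+1}(-1)^m[\Lambda^m\mathcal E^\vee]=\theta z. \tag{4}$$

Since $\mathcal E$ is trivial at $s=\infty$, we have $[\mathcal E^\vee]=n+1+bz$ for some $b\in K_0(B)$.

Write $\lambda_t=\sum_m\lambda^mt^m$. The element $1-z$ is the class of a line bundle, and $z^2=0$. Hence
$$\lambda_t(bz)=\frac{\lambda_t(b)}{\lambda_{(1-z)t}(b)}=1+z\,\frac{t\,\lambda_t'(b)}{\lambda_t(b)}=1+z\sum_{j\ge1}(-1)^{j-1}\psi^j(b)\,t^j .$$
Multiplying by $(1+t)^{n+1}$ gives
$$[\Lambda^m\mathcal E^\vee]=\binom{n+1}m+z\sum_{j=1}^m(-1)^{j-1}\binom{n+1}{m-j}\psi^j(b).$$
Substitute this in (4), and use $\sum_{i=0}^q(-1)^i\binom{n+1}i=(-1)^q\binom nq$. We obtain
$$\theta=-\sum_{i=0}^n(-1)^{n-i}\binom ni\psi^{i+1}(b).$$
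Now apply $\Phi$. The $n$-th finite difference of $x^n$ is $n!$, so
$$1=-\sum_{i=0}^n(-1)^{n-i}\binom ni(i+1)^n\,\Phi(b)=-\,n!\,\Phi(b)\qquad\text{in }k[Y].$$
Thus $n!\ne0$ in $k$, and $b\ne0$.

Finally, $bz=[\mathcal E^\vee]-(n+1)$ is, up to sign, the Mayer–Vietoris boundary of the class of the transition matrix of $\mathcal E^\vee$ in $K_1(B[s^{\pm1}])$. If $\sigma$ were a product of elementary matrices, this class would vanish, and we would have $b=0$. ∎

For part (3), let $P$ be the kernel of $\rho$ over $\tilde R[T_0,\dots,T_n]$. We have shown that $P$ is not free. At $T=0$, the first entry of $\rho$ is $1$, so $P/(T_0,\dots,T_n)P$ is free. Hence $P$ is not extended from $\tilde R$.

Quillen's patching theorem [La, V.1] states that a finitely presented module over a polynomial ring is extended if it is extended at every maximal ideal of the base. So $P_{\mathfrak n}$ is not free for some maximal ideal $\mathfrak n$ of $\tilde R$. Take $R'=\tilde R_{\mathfrak n}$. This completes the proof of Theorem A. ∎

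## 6. Proof of Theorem B

Let $p=0$ and $B=R[Y]$. Since $\Phi(\theta)=1$, the class $\theta$ has infinite order. It has rank zero, and $\theta\cdot[Q]=(\operatorname{rank}Q)\,\theta$ for every projective module $Q$. Hence $\theta^2=0$.

The support of the module $K$ is a closed point $x$ of $\operatorname{Spec}B$, lying in the regular open subscheme $\operatorname{Spec}K[Y]$. It is cut out by the entries of $r(Y,0)$, so its complement is quasi-compact. By localization and excision [TT, §7] and dévissage, the kernel of
$$K_0(B)\to K_0(\operatorname{Spec}B\smallsetminus\{x\})$$
is $\mathbb Z\theta$.

This kernel is stable under $\lambda^j$ and $\psi^j$ for $j\ge1$. Applying $\Phi$ shows that $\psi^j\theta=j^n\theta$. Write $\lambda_t(\theta)=1+g(t)\theta$ with $g\in t\,\mathbb Z[[t]]$. Taking the logarithmic derivative gives
$$g(t)=\sum_{j\ge1}(-1)^{j-1}j^{\,n-1}t^j .$$
This is a rational function with a pole of order exactly $n$ at $t=-1$.

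Write $\theta=[P]-m$, with $P$ projective of rank $m$ and $m$ minimal. By minimality, $P$ has no unimodular element. The series $\lambda_t(P)=(1+t)^m(1+g(t)\theta)$ is a polynomial. Hence $(1+t)^mg(t)$ is a polynomial, and $m\ge n$.

For the reverse inequality we use Gupta's form of Heitmann's theorem [Gu, §2]: if $B/aB$ and $B[1/a]$ both have dimension at most $n$, then projective $B$-modules of rank $>n$ have unimodular elements. It applies to the polynomial ring in $n$ variables over any one-dimensional local domain, with $a$ a nonzero non-unit of the base. Thus $m=n$. ∎

## 7. Optimality and consequences

Yengui's statement becomes true if Krull dimension is replaced by valuative dimension. The argument is essentially that of Brewer and Costa [BC]. We include it to show that the rank in Theorem A is the largest possible for the given valuative dimension.

**Proposition 9.** *If $\dim_vS\le d$, then stably free $S[T_1,\dots,T_m]$-modules of rank $>d$ are free.*

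*Proof.* Recall that $\dim_vS$ is the supremum of the ranks of those valuation rings of residue fields of $S$ that contain the image of $S$. We use the inequalities $\dim S\le\dim_vS$ and $\dim_vS[T]\le\dim_vS+1$ (see [LNY]).

Let $S\langle T\rangle$ be the localization of $S[T]$ at the monic polynomials. We claim that $\dim_vS\langle T\rangle\le d$.

Let $V$ be a valuation ring of a residue field $F$ of $S\langle T\rangle$, containing the image of this ring. Monic polynomials map to units of $V$, so the residue of $T$ is not integral over $S$. Some valuation ring of the residue field of $V$ therefore contains the image of $S$ but not that of $T$. Its preimage $V'\subsetneq V$ is a valuation ring of $F$ containing the image of $S[T^{-1}]$, and $F$ is the fraction field of that image. So
$$\operatorname{rank}V+1\le\operatorname{rank}V'\le d+1,$$
which proves the claim.

Now induct on $m$. The case $m=0$ is Heitmann's theorem [He]. For $m>0$, the module becomes free over $S\langle T_m\rangle[T_1,\dots,T_{m-1}]$ by induction. It is therefore free after inverting one monic polynomial in $T_m$. By the affine Horrocks theorem [La, V.2], a projective module with this property is free. ∎

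**Corollary 10.** *For each prime $p$ there is a single reduced one-dimensional local ring $S$ of characteristic $p$ such that, for every $n\ge p$, the ring $S[T_0,\dots,T_n]$ has a non-free stably free module of rank $n$.*

*Proof.* Let $R_n=k+\mathfrak m_n$ be the ring of Theorem A. Put $S=k\oplus\bigoplus_{n\ge p}\mathfrak m_n$, with $\mathfrak m_i\mathfrak m_j=0$ for $i\ne j$. This ring is reduced and local. Each prime contains all but at most one of the $\mathfrak m_n$, so $\dim S=1$. Each $R_n$ is a retract of $S$, so its non-completable row remains non-completable over $S$. ∎

Suslin asked whether unimodular rows of length $n+1$ over $S[T]$ are completable when $S$ is local and $n!$ is invertible in $S$ (see [La, Chapter VIII]). The next corollary shows that the hypothesis on $n!$ is needed for every $n\ge2$ and every prime dividing $n!$. In particular, the Hermite ring conjecture, first disproved in [Sc], fails in every positive characteristic.

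**Corollary 11.** *For each prime $p$ and each $n\ge p$, there is a Noetherian local domain $S$ of characteristic $p$ with a non-completable unimodular row of length $n+1$ over $S[T]$.*

*Proof.* Choose a finitely generated $k$-subalgebra $A\subset R$ such that $\rho$ is defined and unimodular over $A'=A[T_0,\dots,T_n]$. It is not completable over $A'$.

Following the Swan–Weibel homotopy trick, consider the row $\rho(TT_0,\dots,TT_n)$ over $A'[T]$. It is completable at $T=0$ but not at $T=1$, so its kernel is not extended from $A'$. By Quillen patching, this kernel is non-free over $A'_{\mathfrak n}[T]$ for some maximal ideal $\mathfrak n$. Take $S=A'_{\mathfrak n}$. ∎
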